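\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{General Assumption}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\T}{^{\sf T}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\we}{we}
\newcommand{\GL}{\mathrm{GL}}

\title{The MacWilliams Identity for Convolutional Codes:\\[.7ex] A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

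\begin{document}
\maketitle

\noindent{\bf Abstract:}
A short proof of the MacWilliams Identity of Gluesing-Luerssen and Schneider will be given.
Both sides of the identity turn out to be the weight enumerator of the solution set of a single polynomial equation.
The proof applies to arbitrary minimal encoders of a code and its dual, yields the state space isomorphism
explicitly, and requires neither duality of normal graphs nor the theory of minimal realizations.

\section{Introduction}\label{S-Intro}

The weight enumerator of a linear block code determines that of its dual~\cite[Ch.~5]{MS77}.
For convolutional codes the analogous statement about the path weight enumerator is false~\cite{SM77}.
It becomes true for the weight adjacency matrix (WAM)~\cite{McE98a}, which records the output weights separately
for each pair of consecutive encoder states.
After special cases had been settled in~\cite{Ab92} and~\cite{GS08}, Gluesing-Luerssen and Schneider~\cite{GS09}
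proved this in general.
They take any minimal encoders of a code and its dual, both in controller canonical form, and show that a transform
of the first WAM equals the second one after a linear change~$P$ of the state variable.
Their proof starts from a weak identity obtained in~\cite{GS08}.
It then builds~$P$ from a triple sum of matrix products and checks that it is compatible with two decompositions of
the space of state pairs.

A more conceptual approach is due to Forney~\cite{Fo09},~\cite{Fo11a}.
He applies Poisson summation to the block code formed by all triples (state, output, next state), and uses the normal
graph duality theorem~\cite{Fo01} to see that the orthogonal block code, with one sign changed, realizes the dual
convolutional code.
For minimal encoders, Lai, Hsieh, and Lu~\cite{LHL16} replace that theorem by a calculation with transfer functions.
In this approach the realization on the dual side is {\em defined\/} by orthogonality.
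In order to arrive at the theorem of~\cite{GS09} one still has to identify it with the controller canonical form of
a prescribed encoder.
This can be done by showing that it is minimal and invoking the uniqueness of minimal realizations,
see~\cite{Fo11b} for that theory.

In this paper we will bypass both the duality theorem and the uniqueness theorem.
We write down one equation,
\[
   X\Phi=wG\T+DY\Phi,
\]
where~$G$ is the encoder,~$\Phi$ is a matrix of monomials,~$X$ and~$Y$ are states, and~$w$ is an unknown constant
vector.
A character sum shows that the transformed WAM enumerates its solutions.
Multiplying the state equations of the dual encoder by~$G\T$ shows that the dual WAM enumerates them as well.
The matrix~$P$ arises in this multiplication, and it is invertible by a comparison of leading terms.

The ideas behind these steps are not new.
The character sum is the classical one, applied to state transitions as in~\cite{Fo09},~\cite{Fo11a},
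and~\cite{LHL16}.
The displayed equation describes, up to sign, one step of the syndrome former~$G\T$, and the correspondence between
encoder states and syndrome former states goes back to Forney~\cite{Fo73}.
See also the observer canonical form in~\cite{Fo11b} and, for tail-biting trellises, the comparison of syndrome
trellises with local duals by Gluesing-Luerssen and Weaver~\cite{GW11}.
Our contribution is to set up this correspondence so that it can be verified from the definitions in a few lines
and gives the full theorem at once.

We will proceed as follows.
Section~\ref{S-Prelim} recalls encoders and their controller canonical forms, and Section~\ref{S-WAM} states the
MacWilliams Identity.
The entire proof, followed by an example, is in Section~\ref{S-Proof}.
Section~\ref{S-Seq} deduces the version for sequence space duality.
In the appendix we check that our matrix~$P$ is the one found in~\cite{GS09}.

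Vectors are always rows.
For a Laurent polynomial~$f$ in~$D$ with vector coefficients, $[f]_+$ denotes the polynomial obtained by deleting all
negative powers of~$D$.
We put $\deg 0=-\infty$.

\section{Preliminaries}\label{S-Prelim}

This section fixes the terminology, which is that of~\cite{GS09}.
Let $\F=\F_q$.
A matrix $G\in\F[D]^{k\times n}$ is {\em basic\/} if it has a polynomial right inverse.
In particular, $G(0)$ then has rank~$k$.
The module $\cC=\im G:=\{uG\mid u\in\F[D]^k\}$ is called a {\em convolutional code\/} with {\em encoder\/}~$G$.
If~$\delta$ is the largest degree of a $k$-minor of~$G$, we speak of an $(n,k,\delta)$ code.

Write the rows of~$G$ as $g_i=\sum_{j\ge0}g_{i,j}D^j$ with $g_{i,j}\in\F^n$, and let $\delta_i=\deg g_i$.
The encoder is {\em minimal\/} if $\delta_1+\dots+\delta_k=\delta$.
Every code has such an encoder~\cite{Fo75}.
The coefficient of $D^{\delta_1+\dots+\delta_k}$ in a $k$-minor of~$G$ is the corresponding minor of the matrix with
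rows~$g_{i,\delta_i}$, and no higher power occurs.
Hence
\begin{equation}\label{e-lead}
  G\text{ is minimal}\Longleftrightarrow g_{1,\delta_1},\ldots,g_{k,\delta_k}\text{ are linearly independent.}
\end{equation}
The {\em dual\/} of an $(n,k,\delta)$ code $\cC=\im G$ is
\begin{equation}\label{e-dual}
  \wh\cC:=\{w\in\F[D]^n\mid wG\T=0\}.
\end{equation}
It is an $(n,n-k,\delta)$ code \cite[Thm.~7.1]{McE98}.
The equality of the degrees, which is needed to state the main theorem, will also come out of our proof, see
Remark~\ref{R-by}.

\begin{definition}\label{D-CCF}
Let~$G$ be a minimal encoder.
Denote the standard basis of~$\F^k$ by $e_1,\ldots,e_k$ and that of~$\F^\delta$ by~$e_{i,j}$, where
$1\le i\le k$, $1\le j\le\delta_i$, in lexicographic order.
Put $e_{i,j}=0$ for $j>\delta_i$.
The {\em controller canonical form (CCF)\/} of~$G$ consists of the matrices $(A,B,C,E)$ given by
\[
   e_{i,j}A=e_{i,j+1},\quad e_iB=e_{i,1},\quad e_{i,j}C=g_{i,j},\quad e_iE=g_{i,0}.
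\]
Furthermore, let $\Phi\in\F[D]^{\delta\times k}$ and $\Psi\in\F[D]^{\delta\times n}$ be the matrices with rows
\[
   e_{i,j}\Phi=D^{j-1}e_i,\qquad e_{i,j}\Psi=[D^{-j}g_i]_+\qquad(1\le j\le\delta_i).
\]
\end{definition}

In state $X\in\F^\delta$ and with input $u\in\F^k$, the encoder puts out $XC+uE$ and moves to the state $XA+uB$.
The vector~$X\Psi$ is its future output if it starts in~$X$ and all inputs are zero.
As for~$\Phi$, it merely turns lists of coefficients into polynomials:
\begin{equation}\label{e-bij}
  X\longmapsto X\Phi\ \text{ is a bijection from }\F^\delta\text{ onto }
  \{s\in\F[D]^k\mid \deg s_i<\delta_i\text{ for all }i\}.
\end{equation}
Splitting off constant terms, we read off from the definition that
\begin{align}
   \Phi&=B\T+DA\T\Phi, & G\T&=E\T+DC\T\Phi,\label{e-Phi}\\
   \Psi&=C+DA\Psi,     & G&=E+DB\Psi.\label{e-Psi}
\end{align}
For instance, \eqref{e-Psi} says row by row that $[D^{-j}g_i]_+=g_{i,j}+D[D^{-j-1}g_i]_+$ for $0\le j\le\delta_i$.

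\section{The Weight Adjacency Matrix and its Transform}\label{S-WAM}

We now introduce the objects that appear in the MacWilliams Identity.
For $S\subseteq\F^n$ let $\we(S):=\sum_{v\in S}W^{\wt(v)}$, where $\wt$ is the Hamming weight.

\begin{definition}\label{D-WAM}
The {\em weight adjacency matrix\/} of a minimal encoder with CCF $(A,B,C,E)$ is the matrix~$\Lambda$ with entries
\[
   \Lambda_{X,Y}:=\we\big(\{XC+uE\mid u\in\F^k,\ Y=XA+uB\}\big),\qquad X,Y\in\F^\delta.
\]
\end{definition}

For a matrix~$M$ indexed by $\F^\delta\times\F^\delta$ and for $Q\in\GL_\delta(\F)$, define~$M^Q$ by
$(M^Q)_{X,Y}=M_{XQ,YQ}$, and put $[M]:=\{M^Q\mid Q\in\GL_\delta(\F)\}$.
The class~$[\Lambda]$ is called the {\em generalized WAM}.
It depends only on the code, see \cite[Thm.~4.1]{GL05} or Remark~\ref{R-by}.

Let~$p$ be the characteristic of~$\F$, let $\tau:\F\to\F_p$ be the trace, and let $\zeta\in\C$ be a primitive $p$-th
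root of unity.
Then $\chi(a):=\zeta^{\tau(a)}$ is a nontrivial additive character of~$\F$, so that for $a\in\F^m$
\begin{equation}\label{e-orth}
   q^{-m}\sum_{z\in\F^m}\chi(az\T)=\begin{cases}1&\text{if }a=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
The {\em MacWilliams matrix\/}~$\cH$ and the {\em MacWilliams transform\/}~$\HH$ are
\[
  \cH:=q^{-\delta/2}\big(\chi(XY\T)\big)_{X,Y\in\F^\delta},\qquad
  \HH(f):=(1+(q-1)W)^nf\Big(\frac{1-W}{1+(q-1)W}\Big),
\]
where $f\in\C[W]$ has degree at most~$n$.
The map~$\HH$ is linear, and we apply it to matrices entrywise.
By~\eqref{e-orth}, the inverse of~$\cH$ is its complex conjugate.
Moreover, the sum $\sum_{a\in\F}\chi(-ab)W^{\wt(a)}$ equals $1+(q-1)W$ for $b=0$ and $1-W$ for $b\ne0$.
Taking the product over the coordinates~$b$ of a vector $v\in\F^n$ gives the familiar formula
\begin{equation}\label{e-H}
   \HH\big(W^{\wt(v)}\big)=\sum_{w\in\F^n}\chi(-wv\T)\,W^{\wt(w)}.
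\end{equation}

\begin{ass}\label{A-data}
From now on~$\cC$ is an $(n,k,\delta)$ code, and~$G$ and~$\wh G$ are arbitrary minimal encoders of~$\cC$
and~$\wh\cC$.
The symbols $g_i,\delta_i,A,B,C,E,\Phi,\Psi,\Lambda$ refer to~$G$, and the same symbols with a hat refer to~$\wh G$.
\end{ass}

The result to be proved is the following.

\begin{theorem}[Gluesing-Luerssen and Schneider {\cite[Thm.~3.4]{GS09}}]\label{T-main}
There is a matrix $P\in\GL_\delta(\F)$ for which
\begin{equation}\label{e-main}
   \wh\Lambda_{X,Y}=q^{-k}\HH\big((\cH\Lambda\T\cH^{-1})_{XP,YP}\big)\quad\text{for all }X,Y\in\F^\delta.
\end{equation}
Moreover, $[\wh\Lambda]=q^{-k}\HH(\cH[\Lambda]\T\cH^{-1})$.
\end{theorem}

\section{Proof of Theorem~\ref{T-main}}\label{S-Proof}

For $X,Y\in\F^\delta$ put
\[
   \cS(X,Y):=\{w\in\F^n\mid X\Phi=wG\T+DY\Phi\}.
\]
We will show that both sides of~\eqref{e-main} are equal to $\we\big(\cS(XP,YP)\big)$, beginning with the right hand
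side.

\begin{proposition}\label{P-right}
$q^{-k}\HH\big((\cH\Lambda\T\cH^{-1})_{X,Y}\big)=\we\big(\cS(X,Y)\big)$ for all $X,Y\in\F^\delta$.
\end{proposition}
\begin{proof}
Since $E=G(0)$ has rank~$k$, distinct inputs in Definition~\ref{D-WAM} give distinct outputs.
Thus
\[
  (\cH\Lambda\T\cH^{-1})_{X,Y}
  =q^{-\delta}\sum_{Z\in\F^\delta,\,u\in\F^k}\chi\big(X(ZA+uB)\T-YZ\T\big)\,W^{\wt(ZC+uE)}.
\]
By~\eqref{e-H}, applying $q^{-k}\HH$ turns this into
\[
  \sum_{w\in\F^n}W^{\wt(w)}\;q^{-\delta-k}\sum_{Z,\,u}\chi\big((XB\T-wE\T)u\T+(XA\T-wC\T-Y)Z\T\big).
\]
By~\eqref{e-orth} we obtain the weight enumerator of the set of those~$w$ for which $XB\T-wE\T$ and $XA\T-wC\T-Y$
both vanish.
This set is $\cS(X,Y)$, because~\eqref{e-Phi} gives
\[
   X\Phi-wG\T-DY\Phi=(XB\T-wE\T)+D(XA\T-wC\T-Y)\Phi
\]
and multiplication by~$\Phi$ is injective on~$\F^\delta$.
\end{proof}

Next we define the state space isomorphism.

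\begin{proposition}\label{P-P}
There is a unique matrix $P\in\F^{\delta\times\delta}$ with $\wh\Psi G\T=P\Phi$, and it is invertible.
\end{proposition}
\begin{proof}
Each row of~$\wh\Psi$ is a polynomial vector of the form $D^{-j}\wh g_i-h$ with $\deg h<0$.
Its product with~$g_l\T$ is $-hg_l\T$ and therefore has degree less than~$\delta_l$.
By~\eqref{e-bij}, the matrix~$P$ exists and is unique.

Let $XP=0$.
Then $X\wh\Psi G\T=0$, so $X\wh\Psi\in\wh\cC$.
Consider the vectors $[D^{-j}\wh g_i]_+$ for all~$i$ and all integers $j\le\wh\delta_i$.
Those with $j\ge1$ are the rows of~$\wh\Psi$, and those with $j\le0$ span~$\wh\cC$ over~$\F$.
Their leading terms are $D^{\wh\delta_i-j}\,\wh g_{i,\wh\delta_i}$.
By~\eqref{e-lead} for~$\wh G$, the terms of highest degree cannot cancel in a nontrivial $\F$-linear combination.
Hence the whole family is linearly independent, and $X=0$.
\end{proof}

Now we turn to the left hand side of~\eqref{e-main}.

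\begin{proposition}\label{P-left}
For all $X,Y\in\F^\delta$ we have
\[
   \cS(XP,YP)=\{X\wh C+u\wh E\mid u\in\F^{n-k},\ Y=X\wh A+u\wh B\}.
\]
\end{proposition}
\begin{proof}
For $u\in\F^{n-k}$, the identities~\eqref{e-Psi} for~$\wh G$ give
$X\wh\Psi+u\wh G=(X\wh C+u\wh E)+D(X\wh A+u\wh B)\wh\Psi$.
Multiplication by~$G\T$ yields
\begin{equation}\label{e-step}
   XP\Phi=(X\wh C+u\wh E)G\T+D(X\wh A+u\wh B)P\Phi,
\end{equation}
which proves ``$\supseteq$''.
For ``$\subseteq$'' suppose that $XP\Phi=wG\T+DYP\Phi$.
Then $w+DY\wh\Psi-X\wh\Psi$ is annihilated by~$G\T$ and thus lies in $\im\wh G$.
Setting $D=0$ we find $w=X\wh C+u\wh E$ for some $u\in\F^{n-k}$.
Comparison with~\eqref{e-step} now gives $YP\Phi=(X\wh A+u\wh B)P\Phi$.
Hence $Y=X\wh A+u\wh B$, by~\eqref{e-bij} and the invertibility of~$P$.
\end{proof}

Thus $\wh\Lambda_{X,Y}=\we\big(\cS(XP,YP)\big)$, and Proposition~\ref{P-right} gives~\eqref{e-main}.
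For the statement about classes, let $Q\in\GL_\delta(\F)$ and $Q^*=(Q^{-1})\T$.
Since $\cH_{XQ^*,ZQ}=\cH_{X,Z}$ for all $X,Z$, we have $\cH(\Lambda^Q)\T\cH^{-1}=(\cH\Lambda\T\cH^{-1})^{Q^*}$.
Hence $q^{-k}\HH(\cH[\Lambda]\T\cH^{-1})$ is the entire class of $q^{-k}\HH(\cH\Lambda\T\cH^{-1})$, which
is~$[\wh\Lambda]$ by~\eqref{e-main}.
This completes the proof of Theorem~\ref{T-main}.\qed

\medskip
The entries of~$P$ can be read off from the proof of Proposition~\ref{P-P}.
Indeed, the entry in row $(a,i)$ and column $(b,l)$ is the coefficient of~$D^{l-1}$ in $-hg_b\T$, where
$h=\sum_{j=0}^{i-1}\wh g_{a,j}D^{j-i}$.
We have therefore proved the following explicit version.

\medskip
\noindent{\bf Theorem~\ref{T-main}$\,'$.}
{\it The matrix~$P$ with entries
\begin{equation}\label{e-entries}
   P_{(a,i),(b,l)}=-\sum_{j=0}^{i-1}\wh g_{a,j}\,g_{b,\,i+l-1-j}\T
   \qquad(1\le i\le\wh\delta_a,\ 1\le l\le\delta_b)
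\end{equation}
is invertible and satisfies~\eqref{e-main}.}

\begin{remark}\label{R-by}
Two known facts quoted earlier follow from the proof.

(a) Suppose we do not know that the degree~$\wh\delta$ of~$\wh\cC$ equals~$\delta$.
The proof of Proposition~\ref{P-P} still produces a $\wh\delta\times\delta$ matrix with independent rows, so
$\wh\delta\le\delta$.
The reverse inequality holds because~$\cC$ is the dual of~$\wh\cC$.
Indeed, by a rank count, a polynomial vector orthogonal to~$\wh\cC$ has the form~$uG$ with $u\in\F(D)^k$,
and~$u$ is polynomial since~$G$ is basic.

(b) The matrix $q^{-k}\HH(\cH\Lambda\T\cH^{-1})$ does not involve~$\wh G$.
So all minimal encoders of~$\wh\cC$ have the same generalized WAM.
By~(a) every code is a dual code, and thus the generalized WAM is an invariant of the code.
\end{remark}

Let us carry out the construction for the pair of codes used in \cite[Ex.~3.2]{GS09}.

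\begin{exa}
Over~$\F_3$ let
\[
   G=\begin{pmatrix}1+D^2&2+D&0\\1&0&2\end{pmatrix},\qquad
   \wh G=\begin{pmatrix}2+D&2+2D^2&2+D\end{pmatrix}.
\]
Then
\[
  \Phi=\begin{pmatrix}1&0\\D&0\end{pmatrix},\quad
  \wh\Psi=\begin{pmatrix}1&2D&1\\0&2&0\end{pmatrix},\quad
  \wh\Psi G\T=\begin{pmatrix}1+D&0\\1+2D&0\end{pmatrix},\quad
  P=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\]
For $X=(1,2)$ and $Y=(0,1)$ we get $XP=(0,2)$ and $YP=(1,2)$.
The equation defining $\cS(XP,YP)$ becomes $wG\T=(D+D^2,\,0)$, and its only solution in~$\F_3^3$ is $w=(1,1,1)$.
This is the output of~$\wh G$ on the transition from~$X$ to~$Y$, and both sides of~\eqref{e-main} equal~$W^3$.
\end{exa}

\section{The Sequence Space Dual}\label{S-Seq}

The papers~\cite{Fo11a} and~\cite{LHL16} work with the {\em sequence space dual}
\[
   \widetilde\cC:=\{w\in\F[D]^n\mid w(D)G(D^{-1})\T=0\}.
\]
As in \cite[Sec.~5]{GS09}, the identity for this code follows by reversing time.

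\begin{theorem}[{\cite[Thm.~5.3]{GS09}}]
The WAM~$\widetilde\Lambda$ of any minimal encoder of~$\widetilde\cC$ satisfies
$[\widetilde\Lambda]=q^{-k}\HH(\cH[\Lambda]\cH^{-1})$.
\end{theorem}
\begin{proof}
Let~$G'$ have the rows $D^{\delta_i}g_i(D^{-1})$.
It has rank~$k$ at~$0$ by~\eqref{e-lead}, and at all other points of the algebraic closure of~$\F$ because~$G$ does.
So its $k$-minors are coprime, that is,~$G'$ is basic.
Its row degrees are the~$\delta_i$ and its leading coefficient vectors are the rows of~$E$, so it is minimal.
Clearly,~$\widetilde\cC$ is the dual of $\im G'$ in the sense of~\eqref{e-dual}.

Combine a state~$X$ and an input~$u$ of~$G$ into an array $(z_{i,j})_{0\le j\le\delta_i}$, where $z_{i,0}=u_i$ and
$z_{i,j}=X_{i,j}$ for $j\ge1$.
The output is $\sum_{i,j}z_{i,j}g_{i,j}$, and the next state~$Y$ is given by $Y_{i,j}=z_{i,j-1}$.
For~$G'$, the reversed array $(z_{i,\delta_i-j})$ produces the same output and leads from~$YR$ to~$XR$, where
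$e_{i,j}R:=e_{i,\delta_i+1-j}$.
The WAM~$\Lambda'$ of~$G'$ therefore satisfies $\Lambda'_{YR,XR}=\Lambda_{X,Y}$, whence $[\Lambda']\T=[\Lambda]$.
Now apply Theorem~\ref{T-main} to~$G'$.
\end{proof}

\section*{Conclusion}

The MacWilliams transform of the WAM of~$G$ enumerates the transitions of the syndrome former~$G\T$.
Multiplication by~$G\T$ identifies these with the transitions of any minimal encoder of the dual code.
These two facts make up the MacWilliams Identity, and proving them takes only the orthogonality of characters and
the independence of the leading coefficient vectors of a minimal encoder.

\appendix
\section*{Appendix A}

The following comparison is not needed for the proof.
In \cite[Thm.~3.4$'$]{GS09} the state space isomorphism is given as $\wh CE\T B-NA$, where
\[
   N=\sum_{m\ge2}\sum_{i=1}^{m-1}\sum_{j=0}^{i-1}(\wh A\T)^{i-1}\wh S_jS_{m-j}\T A^{m-i-1}.
\]
Here $S_j=B\T G_j$ and $\wh S_j=\wh B\T\wh G_j$, where~$G_j$ and~$\wh G_j$ are the coefficients of~$D^j$ in~$G$
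and~$\wh G$.
We show that this matrix is our~$P$.
Substituting $l=m-i+1$ gives
\[
   NA=\sum_{i\ge1}\sum_{l\ge2}(\wh B\wh A^{i-1})\T\Big(\sum_{j=0}^{i-1}\wh G_jG_{i+l-1-j}\T\Big)BA^{l-1}.
\]
Since $e_bBA^{l-1}=e_{b,l}$, and likewise for~$\wh G$, a matrix of the form $(\wh B\wh A^{i-1})\T MBA^{l-1}$ has the
entry~$M_{a,b}$ in row $(a,i)$ and column $(b,l)$ whenever that position exists, and zeros elsewhere.
By~\eqref{e-entries}, the matrix $-NA$ thus agrees with~$P$ in the columns $(b,l)$ with $l\ge2$ and vanishes in the
columns $(b,1)$.
On the other hand, setting $D=0$ in $\wh\Psi G\T=P\Phi$ gives $\wh CE\T=PB\T$.
So $\wh CE\T B=PB\T B$ agrees with~$P$ in the columns $(b,1)$ and vanishes in all others.
Adding up, we obtain $P=\wh CE\T B-NA$.

\begin{thebibliography}{99}

\bibitem{Ab92}
K.~A.~S. Abdel-Ghaffar.
\newblock On unit constraint-length convolutional codes.
\newblock {\em IEEE Trans. Inform. Theory}, 38:200--206, 1992.

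\bibitem{Fo73}
G.~D. Forney, Jr.
\newblock Structural analysis of convolutional codes via dual codes.
\newblock {\em IEEE Trans. Inform. Theory}, 19:512--518, 1973.

\bibitem{Fo75}
G.~D. Forney, Jr.
\newblock Minimal bases of rational vector spaces, with applications to multivariable linear systems.
\newblock {\em SIAM J. Control}, 13:493--520, 1975.

\bibitem{Fo01}
G.~D. Forney, Jr.
\newblock Codes on graphs: Normal realizations.
\newblock {\em IEEE Trans. Inform. Theory}, 47:520--548, 2001.

\bibitem{Fo09}
G.~D. Forney, Jr.
\newblock MacWilliams identities for codes on graphs.
\newblock arXiv:0903.4207, 2009.

\bibitem{Fo11a}
G.~D. Forney, Jr.
\newblock Codes on graphs: Duality and MacWilliams identities.
\newblock {\em IEEE Trans. Inform. Theory}, 57, 2011. arXiv:0911.5508.

\bibitem{Fo11b}
G.~D. Forney, Jr.
\newblock Minimal realizations of linear systems: The ``shortest basis'' approach.
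\newblock {\em IEEE Trans. Inform. Theory}, 57, 2011. arXiv:0910.4336.

\bibitem{GL05}
H.~Gluesing-Luerssen.
\newblock On the weight distribution of convolutional codes.
\newblock {\em Linear Algebra Appl.}, 408:298--326, 2005.

\bibitem{GS08}
H.~Gluesing-Luerssen and G.~Schneider.
\newblock On the MacWilliams identity for convolutional codes.
\newblock {\em IEEE Trans. Inform. Theory}, 54:1536--1550, 2008.

\bibitem{GS09}
H.~Gluesing-Luerssen and G.~Schneider.
\newblock A MacWilliams identity for convolutional codes: The general case.
\newblock {\em IEEE Trans. Inform. Theory}, 55, 2009. Numbering as in arXiv:0805.3484.

\bibitem{GW11}
H.~Gluesing-Luerssen and E.~A. Weaver.
\newblock Characteristic generators and dualization for tail-biting trellises.
\newblock {\em IEEE Trans. Inform. Theory}, 57, 2011. arXiv:1101.3929.

\bibitem{LHL16}
C.-Y. Lai, M.-H. Hsieh, and H.-F. Lu.
\newblock On the MacWilliams identity for classical and quantum convolutional codes.
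\newblock {\em IEEE Trans. Commun.}, 64, 2016. arXiv:1404.5012.

\bibitem{MS77}
F.~J. MacWilliams and N.~J.~A. Sloane.
\newblock {\em The Theory of Error-Correcting Codes}.
\newblock North-Holland, 1977.

\bibitem{McE98}
R.~J. McEliece.
\newblock The algebraic theory of convolutional codes.
\newblock In V.~S. Pless and W.~C. Huffman, editors, {\em Handbook of Coding Theory, Vol.~1}, pages 1065--1138.
Elsevier, 1998.

\bibitem{McE98a}
R.~J. McEliece.
\newblock How to compute weight enumerators for convolutional codes.
\newblock In {\em Communications and Coding}, pages 121--141. Wiley, 1998.

\bibitem{SM77}
J.~B. Shearer and R.~J. McEliece.
\newblock There is no MacWilliams identity for convolutional codes.
\newblock {\em IEEE Trans. Inform. Theory}, 23:775--776, 1977.

\end{thebibliography}
\end{document}
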